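\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\trace}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[The ellipsoid process via Riesz potentials]{Asymptotic H\"older Regularity for the Ellipsoid Process via Riesz Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Dynamic programming principle, ellipsoid process, H\"older estimates, Riesz potentials, growth lemma, Cordes--Landis condition.}
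\subjclass[2020]{35B65, 35J15, 60J05}

\begin{abstract}
We give a short proof of the asymptotic H\"older estimate of Arroyo and Parviainen for functions that equal their averages over space dependent ellipsoids. Their bound on the distortion turns out to be the classical Cordes--Landis condition. Under this bound, a locally integrable kernel $|x|^{-s}$ is an exact subsolution of the discrete equation outside a ball smaller than one step, and a single comparison with a Riesz potential reduces the oscillation. The proof needs no coupling, Taylor expansion, ABP estimate or covering argument, and the ellipsoids need not have equal measure.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Solutions of uniformly elliptic equations in non-divergence form are H\"older continuous even when the coefficients are merely measurable, by the theorem of Krylov and Safonov \cite{KS}. A discrete counterpart of such an equation asks that $u(x)$ be the average of $u$ over an ellipsoid $E_x$ of size $\eps$, whose shape may change abruptly with $x$. Mean value equations of this kind go back to Pucci and Talenti \cite{PT}. Their solutions can be discontinuous, so one looks for a H\"older estimate that holds up to an error $\eps^\alpha$.

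Arroyo and Parviainen \cite{AP} proved such an estimate for ellipsoids of equal measure and limited distortion. They use the coupling method of Luiro and Parviainen \cite{LP}, which is related to that of Lindvall and Rogers \cite{LR}. The proof doubles the variables, optimizes a coupling over the orthogonal group, and treats three ranges of distances separately with the help of an annular step function. Arroyo, Blanc and Parviainen later removed both restrictions, first by a probabilistic argument \cite{ABP1} and then by an analytic one \cite{ABP2}. These proofs cover many more equations, and they rest on a discrete Aleksandrov--Bakelman--Pucci (ABP) estimate and a Calder\'on--Zygmund decomposition adapted to the scale $\eps$. Tools of the same type underlie the two-scale theory of De Silva and Savin \cite{DS}.

The purpose of this note is to prove the theorem of \cite{AP} without any of this machinery. The only result we quote is the mean value inequality for smooth subharmonic functions.

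The strategy is due to Landis \cite{L1,L2}, \cite[Chapter~1]{L3}. For the equation $\trace\{A(x)D^2u\}=0$ he used potentials with kernel $|x|^{-s}$ as barriers, and he obtained a growth lemma, H\"older continuity and Harnack's inequality under the condition
\begin{equation}\label{landis}
\sup_x\frac{\trace\{A(x)\}}{\lambda_{\min}(A(x))}<n+2,
\end{equation}
where $\lambda_{\min}$ is the least eigenvalue. Restrictions of this type originate with Cordes \cite{C}; see \cite{AT} for a recent use of the method. The barrier in Section~\ref{sec:method} is that of Landis, and the maximum principle and the final iteration are standard. What we add is the observation that the distortion bound of \cite{AP} is condition \eqref{landis}, and a way to run the argument at a positive step size with no error terms. The latter consists of Lemma~\ref{key} and of the use of a level set of the local averages of $u$ in place of a level set of $u$.

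Section~\ref{sec:prelim} fixes the constants and proves a maximum principle. In Section~\ref{sec:method} we state the key inequality and deduce the theorem from it. The inequality is proved in Section~\ref{sec:key}. The examples in Section~\ref{sec:examples} describe the reach of the method and are not needed for the proof.

\subsection{Statement of the main result}

For $0<\lambda\leq\Lambda<\infty$, let $\A(\lambda,\Lambda)$ be the class of real symmetric $n\times n$ matrices with all eigenvalues in $[\lambda,\Lambda]$. Let $\B$ be the open unit ball of $\R^n$. A domain $\Omega\subset\R^n$, a map $A:\Omega\to\A(\lambda,\Lambda)$ and a step size $\eps>0$ determine the ellipsoids
\[
E_x:=x+\eps A(x)^{1/2}\B,\qquad x\in\Omega.
\]
We call a measurable function $u:\Omega\to\R$ a solution of the \emph{dynamic programming principle} (DPP) if
\begin{equation}\label{DPP}
u(x)=\fint_{E_x}u(z)\,dz\qquad\text{for every $x\in\Omega$ with $E_x\subset\Omega$.}
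\end{equation}

\begin{theorem}\label{main}
Let $n\geq2$ and suppose that
\begin{equation}\label{distortion}
1\leq\frac{\Lambda}{\lambda}<\frac{n+1}{n-1}.
\end{equation}
There is $\alpha=\alpha(n,\Lambda/\lambda)\in(0,1)$ with the following property. For any $A:\Omega\to\A(\lambda,\Lambda)$ and $\eps>0$, if $u$ solves \eqref{DPP} and is bounded in a ball $B_{2r}(x_0)\subset\Omega$, then
\[
|u(x)-u(z)|\leq\frac{10}{r^\alpha}\,\sup_{B_{2r}(x_0)}|u|\;\big(|x-z|^\alpha+\Lambda^{\alpha/2}\eps^\alpha\big)
\qquad\text{for all }x,z\in B_r(x_0).
\]
\end{theorem}

This contains \cite[Theorem~1.1]{AP}, where $A$ is also assumed to be measurable and to have constant determinant. As in that statement, the assertion is that some exponent works. The one we obtain is small, and we do not recover the explicit range of exponents discussed in \cite[Section~4]{AP}.

\subsection{The ellipsoid process and the idea of the proof}

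The ellipsoid process jumps from $x$ to a uniformly distributed point of $E_x$, and \eqref{DPP} says that $u$ is harmonic for this chain. The oscillation of $u$ decays from one scale to the next if the chain has a definite chance of coming close to any set $S$ that fills half of a ball. To bound this chance from below, one needs a bounded subsolution off a neighborhood of $S$, and the candidate is the potential $\int_S|x-y|^{-s}\,dy$. It is bounded if $s<n$, and it is a subsolution if $s+1\geq(n-1)\Lambda/\lambda$. The two requirements are compatible exactly when \eqref{distortion} holds. The proof itself uses no probability.

\section{Preliminaries and notation}\label{sec:prelim}

We write $B_t=B_t(0)$ and $\osc_Bu=\sup_Bu-\inf_Bu$. Put
\[
\sigma:=\sqrt{\Lambda/\lambda},\qquad \delta:=\tfrac12\sqrt\lambda\,\eps.
\]
Then $2\sigma\delta=\sqrt\Lambda\,\eps$ and
\begin{equation}\label{inclusions}
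B_{2\delta}(x)\subset E_x\subset B_{2\sigma\delta}(x).
\end{equation}
We fix $s=s(n,\sigma)\in(0,n)$ so close to $n$ that
\begin{equation}\label{s}
(s+1)\lambda\geq(n-1)\Lambda
\qquad\text{and}\qquad
\frac{n}{n-s}\geq(4\sigma)^s.
\end{equation}
The first inequality can be arranged by \eqref{distortion}, and the second because its left-hand side tends to infinity as $s\uparrow n$.

\begin{lemma}\label{maximum}
Let $D\subset B_5\subset\Omega$, and let $w$ be bounded and measurable in $B_5$. Suppose that $w\leq0$ in $B_5\setminus D$, and that $E_x\subset B_5$ and $w(x)\leq\fint_{E_x}w$ for every $x\in D$. Then $w\leq0$ in $B_5$.
\end{lemma}

\begin{proof}
Since $E_x$ is symmetric about $x$,
\[
\fint_{E_x}|z|^2\,dz=|x|^2+\fint_{E_x}|z-x|^2\,dz\geq|x|^2+\kappa,
\qquad \kappa:=\lambda\eps^2\fint_{\B}|\xi|^2\,d\xi>0.
\]
Thus, for $\eta>0$, the function $w_\eta(x)=w(x)+\eta|x|^2$ satisfies $w_\eta\leq\sup_{B_5}w_\eta-\eta\kappa$ in $D$. Hence $\sup_{B_5}w\leq\sup_{B_5}w_\eta=\sup_{B_5\setminus D}w_\eta\leq25\eta$. Let $\eta\to0$.
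\end{proof}

\section{The potential method for asymptotic regularity}\label{sec:method}

\subsection{Statement of the key inequality}

The following lemma, proved in Section~\ref{sec:key}, says that the kernel is a subsolution of the DPP outside the ball of radius $\delta$ around its pole.

\begin{lemma}\label{key}
If $x\in\Omega$, $y\in\R^n$ and $|x-y|\geq\delta$, then
\begin{equation}\label{key-ineq}
|x-y|^{-s}\leq\fint_{E_x}|z-y|^{-s}\,dz.
\end{equation}
\end{lemma}

\subsection{The comparison function}

\begin{lemma}\label{decay}
There is $c=c(n,\sigma)\in(0,\frac12)$ such that, if $u$ solves \eqref{DPP} and is bounded in $B_{5R}(x_1)\subset\Omega$ with $R\geq\sqrt\Lambda\,\eps$, then
\[
\osc_{B_R(x_1)}u\leq(1-c)\osc_{B_{5R}(x_1)}u.
\]
\end{lemma}

\begin{proof}
After a translation and a dilation, which replaces $\eps$ by $\eps/R$, we have $x_1=0$ and $R=1$. Then $2\sigma\delta\leq1$, so $E_x\subset B_5$ for $x\in B_4$. We may assume that $u$ is not constant in $B_5$, and normalize it so that $\inf_{B_5}u=0$ and $\sup_{B_5}u=1$. Let
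\[
S:=\Big\{y\in B_1\,:\,\fint_{B_\delta(y)}u\geq\frac12\Big\}.
\]
Every point of $B_1$ lies in $S$ or in the corresponding set for the solution $1-u$. Replacing $u$ by $1-u$ if necessary, we may therefore assume $|S|\geq\frac12|B_1|$. Define
\[
U(x):=\fint_S|x-y|^{-s}\,dy.
\]
Since $S\subset B_1$ and $\int_{B_1(x)}|x-y|^{-s}\,dy=\frac{n}{n-s}|B_1|$, we have
\begin{equation}\label{U}
U\geq2^{-s}\ \text{ in }B_1,\qquad
U\leq3^{-s}\ \text{ outside }B_4,\qquad
U\leq M:=1+\frac{2n}{n-s}\ \text{ in }\R^n.
\end{equation}
We apply Lemma~\ref{maximum} with
\[
w:=\frac{\gamma}{M}\,(U-3^{-s})-u,\qquad
\gamma:=\frac{1}{2(2\sigma)^n},\qquad
D:=\{x\in B_4\,:\,\dist(x,S)\geq\delta\}.
\]
Its hypotheses are checked as follows.
\begin{itemize}
\item Let $x\in D$. Averaging \eqref{key-ineq} over $y\in S$ gives $U(x)\leq\fint_{E_x}U$ by Tonelli's theorem. With \eqref{DPP}, this yields $w(x)\leq\fint_{E_x}w$.
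\item Let $x\in B_5\setminus B_4$. Then $w(x)\leq0$ by \eqref{U}, because $u(x)\geq0$.
\item Let $x\in B_4\setminus D$, and pick $y\in S$ with $|x-y|<\delta$. By \eqref{inclusions}, $B_\delta(y)\subset E_x$. Since $u\geq0$ in $E_x$,
\[
u(x)=\fint_{E_x}u\geq\frac{|B_\delta|}{|B_{2\sigma\delta}|}\fint_{B_\delta(y)}u\geq\gamma.
\]
As $U\leq M$, we again get $w(x)\leq0$.
\end{itemize}
Hence $w\leq0$ in $B_5$. By \eqref{U}, it follows that in $B_1$
\[
1\geq u\geq c:=\frac{\gamma}{M}\,(2^{-s}-3^{-s})\in(0,\tfrac12).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Define $\alpha\in(0,1)$ by $5^{-\alpha}=1-c$, and let $m=\sup_{B_{2r}(x_0)}|u|$. Given $x,z\in B_r(x_0)$, put $t=|x-z|+\sqrt\Lambda\,\eps$. We claim that
\begin{equation}\label{final}
|u(x)-u(z)|\leq2m\,(5t/r)^\alpha.
\end{equation}
This is clear if $t>r$. Otherwise, take the integer $k\geq0$ with $5^kt\leq r<5^{k+1}t$. Since $z\in B_t(x)$ and $B_{5^kt}(x)\subset B_{2r}(x_0)$, applying Lemma~\ref{decay} $k$ times gives
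\[
|u(x)-u(z)|\leq\osc_{B_t(x)}u\leq5^{-k\alpha}\osc_{B_{5^kt}(x)}u\leq2m\,(5t/r)^\alpha.
\]
The theorem follows from \eqref{final}, because $t^\alpha\leq|x-z|^\alpha+\Lambda^{\alpha/2}\eps^\alpha$ and $5^\alpha\leq5$.\qed

\section{Proof of the key inequality}\label{sec:key}

We now prove Lemma~\ref{key}. The point $x$ is fixed, so only the single matrix $A=A(x)$ is involved. Each of the two cases below uses one of the inequalities in \eqref{s}.

\subsection{Case $y\notin\overline{E_x}$}\label{sec:outside}

Let $\phi(p)=|p|^{-s}$. For $p\neq0$ and $e=p/|p|$,
\begin{equation}\label{hessian}
\trace\{AD^2\phi(p)\}=s|p|^{-s-2}\big((s+2)\,e^\top\! Ae-\trace\{A\}\big).
\end{equation}
Computing the trace in an orthonormal basis that contains $e$, we see that $\trace\{A\}\leq e^\top\! Ae+(n-1)\Lambda$. Hence, by \eqref{s},
\begin{equation}\label{sign}
(s+2)\,e^\top\! Ae-\trace\{A\}\geq(s+1)\lambda-(n-1)\Lambda\geq0.
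\end{equation}
Since $y\notin\overline{E_x}$, the function $g(\xi)=\phi(x-y+\eps A^{1/2}\xi)$ is smooth near $\overline\B$, and
\[
\Delta g(\xi)=\eps^2\trace\big\{AD^2\phi(x-y+\eps A^{1/2}\xi)\big\}\geq0.
\]
The mean value inequality for subharmonic functions gives $g(0)\leq\fint_\B g$. After the change of variables $z=x+\eps A^{1/2}\xi$, this is \eqref{key-ineq}.

\subsection{Case $y\in\overline{E_x}$}

By convexity, the ray from $y$ in the direction $\theta\in\partial\B$ meets $\overline{E_x}$ in a segment starting at $y$. Its length $\rho(\theta)$ is at most $4\sigma\delta$, by \eqref{inclusions}. In polar coordinates centered at $y$,
\[
\int_{E_x}|z-y|^{-s}\,dz
=\int_{\partial\B}\frac{\rho(\theta)^{n-s}}{n-s}\,d\theta
\geq\frac{(4\sigma\delta)^{-s}}{n-s}\int_{\partial\B}\rho(\theta)^n\,d\theta
=\frac{n}{n-s}\,(4\sigma\delta)^{-s}\,|E_x|.
\]
By \eqref{s}, the right-hand side is at least $\delta^{-s}|E_x|$, and $\delta^{-s}\geq|x-y|^{-s}$ by hypothesis. This proves Lemma~\ref{key} and completes the proof of Theorem~\ref{main}.\qed

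\section{Examples}\label{sec:examples}

The supremum of $\trace\{A\}/\lambda_{\min}(A)$ over $\A(\lambda,\Lambda)$ is $1+(n-1)\Lambda/\lambda$. Thus \eqref{distortion} says precisely that the whole class $\A(\lambda,\Lambda)$ satisfies \eqref{landis}.

\begin{example}[Ellipsoids with one long axis]
The bound \eqref{distortion} was used only to make the left-hand side of \eqref{sign} nonnegative for $s$ close to $n$, and \eqref{landis} is enough for that. So Theorem~\ref{main} holds for every $A:\Omega\to\A(\lambda,\Lambda)$ satisfying \eqref{landis}, with $\alpha$ depending also on the supremum in \eqref{landis}. For instance, if each $A(x)$ has eigenvalues $\Lambda,\lambda,\dots,\lambda$, with arbitrary eigenvectors, then $\Lambda/\lambda<3$ suffices in every dimension.
\end{example}

\begin{example}[Failure of the key inequality for large distortion]
Let $A\equiv\operatorname{diag}(\lambda,\Lambda,\dots,\Lambda)$ with $\Lambda/\lambda\geq(n+1)/(n-1)$, and let $0<s<n$. Then \eqref{hessian} is negative in an open cone around the first coordinate vector $e_1$. If $x-y$ is a large multiple of $e_1$, the function $g$ of Section~\ref{sec:outside} is strictly superharmonic near $\overline\B$, and \eqref{key-ineq} fails. The present method therefore stops at the same threshold as \cite[Theorem~1.1]{AP}. The H\"older estimate itself remains true for every distortion, by \cite{ABP1,ABP2}.
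\end{example}

\end{document}
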